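# Accelerated Multidimensional Backtracking and the Price of an Unknown Preconditioner

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the best per-coordinate step-sizes for a smooth, strongly convex function are known, accelerated gradient descent needs $O(\sqrt{\kappa_*}\log(1/\varepsilon))$ gradients, where $\kappa_*$ is the preconditioned condition number. Multidimensional backtracking and online scaling learn the step-sizes, but their rates are linear in $\kappa_*$. We show that a deterministic method with no problem parameters attains the accelerated rate with $O(d\log^3 2\kappa_*)$ extra queries in dimension $d$. A variant with $O(d)$ time and memory per query loses a factor $\sqrt{\log\kappa_*}$ in the rate. The overhead cannot be removed: deterministic methods need $d$ queries, and in polynomially large dimension even randomized methods need $\Omega(\kappa_*\log(1/\varepsilon))$. We match the last bound with a randomized method whose dependence on $d$ is logarithmic.

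## 1 Introduction

Momentum and per-coordinate step-sizes are two standard remedies for ill-conditioning. They are easy to combine when good step-sizes are given, but the step-sizes usually have to be found during optimization. Kunstner, Portella, Schmidt and Harvey (2023) showed how to search for them using the information in failed gradient steps. Each accepted step of their *multidimensional backtracking* contracts the optimality gap by $1-1/(\sqrt{2d}\,\kappa_*)$, where $\kappa_*$ is the condition number under the optimal diagonal preconditioner $P_*$. With $P_*$ in hand, Nesterov's method converges at the much faster rate $1-1/\sqrt{\kappa_*}$.

**Contribution.** We recover the accelerated rate, up to an absolute constant, at an additive cost nearly linear in $d$. We also prove that acceleration is impossible without a cost polynomial in $d$, and we identify the optimal rate in that regime.

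### 1.1 Adaptive preconditioning and acceleration

**Backtracking and online scaling.** Multidimensional backtracking uses $O(\sqrt d\,\kappa_*\log(1/\varepsilon)+d\log(L/\alpha_0))$ queries. Here $L$ is the smoothness constant and $\alpha_0$ specifies an initial ellipsoid that must contain $P_*$. Gao et al. (2024, 2025) removed the $\sqrt d$ by learning the preconditioner online. Given the optimal value and an initial preconditioner $P_1$, their bound is $O(\kappa_*\log(1/\varepsilon)+\kappa_*L^2\|P_1-P_*\|_F^2)$. Its second term can be polynomial in the original condition number.

**Estimating the diagonal.** Jacobi scaling achieves condition number $\kappa_*^2$, which is tight up to constants (Jambulapati et al., 2020). Taking $d$ coordinate secants and then accelerating therefore costs $O(d+\kappa_*\log(1/\varepsilon))$. Tyurin et al. (2026, Table 37) record this baseline while studying our function class with a known optimal value. We compare with that baseline, as we have not been able to examine their own bound for the class.

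**Accelerated adaptive methods.** AdaGrad-type methods can be accelerated (Kovalev, 2025). In the diagonal case, their guarantees involve the sum of the coordinate smoothness constants and an $\ell_\infty$ radius, rather than $\kappa_*$.

### 1.2 Summary of main results: acceleration and its price

A *query* returns $f(x)$ and $\nabla f(x)$. Write $\Delta(x)=f(x)-f(x_*)$ and $\Delta_0=\Delta(x_0)$. A point is *$\varepsilon$-accurate* if $\Delta(x)\le\varepsilon\Delta_0$, where $0<\varepsilon\le1/2$. Throughout, $f:\mathbb R^d\to\mathbb R$ is $L$-smooth and $\mu$-strongly convex.

**Theorem 1 (Acceleration).** *There are deterministic methods, whose only input is $x_0$, that reach an $\varepsilon$-accurate point within*

*(a) $O\big(\sqrt{\kappa_*\log2\kappa_*}\,\log(1/\varepsilon)+d\log2\kappa_*\big)$ queries, using $O(d)$ time per query and $O(d)$ memory;*

*(b) $O\big(\sqrt{\kappa_*}\,\log(1/\varepsilon)+d\log^32\kappa_*\big)$ queries.*

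Neither bound depends on how badly the coordinates are scaled. Part (b) is a statement about queries only, since that method evaluates Gaussian integrals between them.

**Theorem 2 (High dimensions).** *Let $K_*=\kappa_*+\log\log(4L/\mu)$. There is a randomized method that, given $x_0$, $\varepsilon$ and $\delta$, reaches an $\varepsilon$-accurate point within $O\big(K_*\log\frac{dK_*}{\varepsilon\delta}\big)$ queries with probability at least $1-\delta$.*

**Theorem 3 (Lower bounds).**

*(a) Let $\kappa>1$. Every deterministic method making fewer than $d$ queries fails to output an $\varepsilon$-accurate point on some quadratic with $\kappa_*\le\kappa$.*

*(b) There are absolute constants $c,C>0$ with the following property. If $\kappa\ge C$, $\varepsilon\le c$ and $d\ge(\kappa/\varepsilon)^C$, every randomized method making at most $c\kappa\log(1/\varepsilon)$ queries fails with probability at least $9/10$ on some $C^2$ function with $\kappa_*\le\kappa$ and $L/\mu\le\kappa^2$. This holds even if the method knows the function up to a signed permutation of the coordinates.*

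The overhead in Theorem 1 is thus optimal for deterministic methods up to powers of $\log\kappa_*$. For $d=\lceil(\kappa/\varepsilon)^C\rceil$ and $\varepsilon\le1/\kappa$, Theorems 2 and 3(b) match at $\Theta(\kappa\log(1/\varepsilon))$, even if $L/\mu$ is allowed to be doubly exponential in $\kappa$.

**Notation.** Products, quotients and functions of vectors are taken entrywise, and $\|x\|_m^2=\sum_im_ix_i^2$. Logarithms are natural unless marked. All implicit constants are absolute.

## 2 Optimal preconditioning, cuts and leaks

Write $P_*=\operatorname{Diag}(1/w)$. By the definition of $\kappa_*$, for all $x,y$,
$$\tfrac1{2\kappa_*}\|y-x\|_w^2\le f(y)-f(x)-\langle\nabla f(x),y-x\rangle\le\tfrac12\|y-x\|_w^2.\tag{1}$$
We use its standard consequences (Nesterov, 2004, §2.1):
$$\|\nabla f(y)-\nabla f(x)\|_{1/w}^2\le\langle\nabla f(y)-\nabla f(x),y-x\rangle,\tag{2}$$
$$\tfrac12\|\nabla f(x)\|_{1/w}^2\le\Delta(x)\le\tfrac{\kappa_*}2\|\nabla f(x)\|_{1/w}^2,\qquad\|x-x_*\|_w^2\le2\kappa_*\Delta(x).\tag{3}$$
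Also, every secant slope of $\partial_if$ along coordinate $i$ lies in $[w_i/\kappa_*,w_i]$.

Our methods maintain an estimate $m>0$ of $w$. We measure its error with the potential that Byrd and Nocedal (1989) introduced for quasi-Newton methods,
$$\Psi=\sum_i(\rho_i-\log\rho_i)\ge0,\qquad\rho=m/w.$$

A failed step from $y$ to $x^+\neq y$ suggests that $m$ is too small. A **cut** at $(y,x^+)$ is the update
$$m\leftarrow m+q,\qquad q=\frac{r^2}{\langle r,s\rangle},\qquad s=x^+-y,\qquad r=\nabla f(x^+)-\nabla f(y).$$
The cut is *deep* if $\sum_iq_i/m_i\ge7$ before the update, and *shallow* otherwise.

**Lemma 4.** *A cut increases each of $\sum_i\rho_i$ and $\Psi$ by at most $1$. A deep cut decreases $\Psi$ by at least $1$. If $f(x^+)-f(y)-\langle\nabla f(y),s\rangle>c\|s\|_{1/h}^2$ for a vector $h>0$, then $\langle q,h\rangle>c$.*

*Proof.* By (2), $\sum_iq_i/w_i\le1$. So $\Psi$ changes by at most
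$$1-\sum_i\log(1+q_i/m_i)\le1-\log\Big(1+\sum_iq_i/m_i\Big).$$
This gives the first two claims. For the last, convexity gives $\langle r,s\rangle>c\|s\|_{1/h}^2$, and Cauchy–Schwarz gives $\langle q,h\rangle\ge\langle r,s\rangle/\|s\|_{1/h}^2$. ∎

Cuts can make some entries of $m$ too large. We correct this with **leaks**, which reduce $m$ on the coordinates that carry a large aggregated gradient when progress stalls.

## 3 Accelerated multidimensional backtracking

The method runs in epochs. Each epoch has a nominal length $n$ and tries to lower $f$ by a target $\Gamma$. Two further parameters depend on $n$. Parts (a) and (b) of Theorem 1 use, respectively,
$$(k,\Lambda)=(n,\ 1+\log n)\qquad\text{and}\qquad(k,\Lambda)=\Big(\frac n{(12\log2n)^2},\ 4\Big).\tag{4}$$

**Definition 5 (Epoch).** An epoch starts from a point $\bar x$, changes $m$ only by cuts, and returns $x$ with $f(x)\le f(\bar x)$. It must have two properties.

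1. **Cost.** At any time it has made at most $2k$ shallow cuts and $O(n+\text{number of cuts})$ queries.
2. **Outcome.** Either it *succeeds*, meaning $f(x)\le f(\bar x)-\Gamma$, or it *stalls* and returns $t\in[0,\Lambda]^d$ with $\sum_it_i\le k$ such that
$$\Delta(x)\ge\frac\Gamma2\quad\Longrightarrow\quad\sum_it_i\rho_i\ge\frac{kn^2}{6\kappa_*}\cdot\frac{\Delta(x)}\Gamma.\tag{5}$$

After a stall, either the gap is small or $t$ locates an excess in $m$. The method does not need to know which.

> **Accelerated multidimensional backtracking**
>
> Set $m_i=\partial_if(x_0+\mathbf e_i)-\partial_if(x_0)$, where $\mathbf e_i$ is the $i$th coordinate vector. Set $x=x_0$, $\Gamma=\|\nabla f(x_0)\|_{1/m}^2$, $n=1$, $R=d$, $U=0$. Repeat:
>
> 1. Run an epoch from $x$, and add its number of cuts to $R$.
> 2. If it succeeded, set $U\leftarrow U+1$ and $\Gamma\leftarrow2\Gamma$.
> 3. If it stalled, **leak**: $m\leftarrow m\,(1-t/(2\Lambda))$. Then:
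>    - if $64kU\le R$, set $\Gamma\leftarrow\Gamma/2$;
>    - otherwise start a new **phase**: $\Gamma\leftarrow(1+R/k)\Gamma$, then $m\leftarrow m/2$, $R\leftarrow R/2$, $n\leftarrow2n$, $U\leftarrow0$.

**Proposition 6.** *Use either choice in (4), and let $n_*$ be the smallest power of two with $n_*^2\ge1536\,\kappa_*\Lambda(n_*)$. The number of queries needed to reach an $\varepsilon$-accurate point is*
$$O\Big(n_*\log\frac1\varepsilon+\frac{n_*}{k(n_*)}\,d\log2\kappa_*\Big).$$

*Proof idea.* The counter $R$ bounds $\sum_i\rho_i$. A stall followed by a success must have had a large gap, so its leak removed much of this sum. Once $n=n_*$, the amount removed is too large for the phase test ever to fail. The potential $\Psi$ pays for the deep cuts. The full proof is in Appendix A.

## 4 Implementing an epoch

Restarting acceleration after each cut could waste $\sqrt{\kappa_*}$ queries per cut, so both of our epochs continue through cuts. The remaining difficulty is the bound $t_i\le\Lambda$. A single coordinate cannot leak more than it holds, so the aggregated gradient must not concentrate on a few coordinates. In this section, $E=n^2\Gamma/k$.

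### 4.1 A linear-time epoch

Our first epoch controls concentration with an exponential potential, of the kind used in NormalHedge (Chaudhuri et al., 2009). It damps large steps as in Carmon et al. (2022).

> Start with $x=\bar x$, $A=0$, $G=0$. Throughout, $t=G^2/(Em)$ and $h=(1+2t)e^t/m$.
>
> While $A<n^2$ and $f(x)>f(\bar x)-\Gamma$:
>
> 1. Let $\alpha>0$ solve $1024\alpha^2=A+\alpha$. Set $z=\bar x-2Ge^t/m$ and $y=(Ax+\alpha z)/(A+\alpha)$.
> 2. Set $g=\nabla f(y)$ and $x^+=y-hg/64$.
> 3. If $f(x^+)>f(y)-\|g\|_h^2/128$, cut at $(y,x^+)$.
> 4. Otherwise let $\beta=\min\{\alpha,\ \sqrt E/(4\|g\|_h),\ n^2-A\}$. Set $A\leftarrow A+\beta$ and $G\leftarrow G+\beta g$, and replace $x$ by the better of $x$ and $x^+$.
>
> Return $x$, together with $t$ if the target was not reached.

**Proposition 7.** *This is an epoch for the first choice in (4).*

*Proof idea.* We track the slack in the usual invariant of an accelerated method. It stays below $kE$, while every shallow cut and every step shortened by a large gradient increases it by $\Omega(E)$. See Appendix B.

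### 4.2 Removing the logarithm with averaged projections

To get a constant $\Lambda$, we use an accelerated level method (Lan, 2015). It needs a point that moves slowly inside a shrinking convex set $K$. We average randomly perturbed projections onto $K$, following the ideas of perturbed leaders (Kalai and Vempala, 2005) and Steiner points for nested sets (Bubeck et al., 2020).

Let $B=2\sqrt{\log2n}$. For $\xi\in\mathbb R^d$, let $\tau_i$ be $\xi_i/B$ clipped to $[-1,1]$. Define
$$V(\xi)=\min_{a,b:\ \bar x+a+b\in K}\ \|a\|_m^2+\sum_i\sqrt{Em_i}\,\big(2|b_i|+\tau_ib_i\big),\tag{6}$$
with $V=\infty$ if $K$ is empty. Let $(a(\xi),b(\xi))$ be the minimizer of least Euclidean norm. The *center* of $K$ is $\bar x+\mathbb E[a(\xi)+b(\xi)]\in K$, where $\xi$ is standard Gaussian.

> Start with $x=\bar x$, $K=\mathbb R^d$, $\theta=1/(112n)$. While $f(x)>f(\bar x)-\Gamma$:
>
> 1. Let $z$ be the center of $K$. Set $y=(1-\theta)x+\theta z$ and $g=\nabla f(y)$.
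> 2. Intersect $K$ with $\{v:f(y)+\langle g,v-y\rangle\le f(x)-\Gamma/2\}$. If $V(0)>n^2\Gamma$, stall.
> 3. Let $z'$ be the new center, and set $x^+=(1-\theta)x+\theta z'$.
> 4. If $f(x^+)-f(y)-\langle g,x^+-y\rangle>7\|x^+-y\|_m^2$, cut at $(y,x^+)$. Otherwise replace $x$ by the better of $x$ and $x^+$.

At a stall, $K-\bar x$ is disjoint from the compact convex neighborhood of zero
$$\mathcal C=\Big\{a+b:\ \|a\|_m^2+2\sum_i\sqrt{Em_i}\,|b_i|\le n^2\Gamma\Big\}.$$
The epoch picks $G$ with $\langle G,\cdot\rangle\le n^2\Gamma$ on $\mathcal C$ and $\langle G,\cdot\rangle\ge n^2\Gamma$ on $K-\bar x$. It returns $t=G^2/(Em)$.

**Proposition 8.** *This is an epoch for the second choice in (4).*

*Proof idea.* The value $V(\xi)$ only increases. Strong convexity bounds the movement of $\mathbb Ea$ by this increase, and Gaussian integration by parts does the same for $\mathbb Eb$. See Appendix C.

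**Proof of Theorem 1.** Combine Proposition 6 with Propositions 7 and 8. For (a), $n_*=k(n_*)=O(\sqrt{\kappa_*\log2\kappa_*})$, and each iteration uses a constant number of vector operations. For (b), $n_*=O(\sqrt{\kappa_*})$ and $n_*/k(n_*)=O(\log^22\kappa_*)$. ∎

## 5 Preconditioning in high dimensions

**Random probes.** When $d$ queries are too many, we adapt the diagonal estimator of Bekas et al. (2007) to non-quadratic functions. Given $m$ and an integer $B\ge1$, draw $8B+2$ independent vectors $s^j\sim\mathcal N(0,\operatorname{Diag}(1/m))$. Compute
$$y^j=\tfrac12\big(\nabla f(x_0+s^j)-\nabla f(x_0-s^j)\big),\qquad\hat m=\frac{\sum_js^jy^j}{\sum_j(s^j)^2}.$$
A *round* repeats this $r$ times, where $r$ is a multiple of $4$. It replaces each $m_i$ by the $(r/4)$-th largest value of $\hat m_i$, provided that value is positive.

**Lemma 9.** *Let $S=\max_i\rho_i/\min_i\rho_i$ before a round. With probability at least $1-2de^{-r/32}$, after the round $1/\kappa_*\le\rho_i\le1+\sqrt{S/B}$ for all $i$.*

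Repeated rounds bring $S$ down to $O(\kappa_*)$, and Nesterov's method then gives Theorem 2. The proofs are in Appendix D.

**Why acceleration is lost.** The hard function in Theorem 3(b) contains a Nesterov chain with about $\sqrt\kappa\log(1/\varepsilon)$ links. The useful coordinates of each link are mixed with about $\sqrt\kappa$ groups of stiff decoy coordinates. The optimal preconditioner tells them apart. Without it, each query exposes only one decoy group, so each link costs about $\sqrt\kappa$ queries. To handle random queries, we make the function ignore small correlations, as in Woodworth and Srebro (2016) and Carmon et al. (2020). Appendix E does this while preserving the diagonal condition number.

## 6 Conclusion

An unknown diagonal preconditioner costs a one-time overhead nearly linear in $d$, after which full acceleration is available. In sufficiently high dimension, the optimal rate is instead linear in $\kappa_*$.

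Three gaps remain. We do not know whether the overhead can be exactly $O(d)$, or whether the rate of Theorem 1(b) is possible with near-linear overhead and $O(d)$ time per query. The randomized complexity is also open in dimensions below the threshold of Theorem 3(b). Our results assume exact oracles, and we have neither optimized the constants nor tested the methods in practice.

# Supplementary Material

## A The outer loop: proof of Proposition 6

Assume $\Delta_0>0$. Phase $j\ge0$ has $n_j=2^j$, with parameters $k_j$ and $\Lambda_j$. Put $a_j=n_j^2/(12\kappa_*\Lambda_j)$ and $J=\log_2n_*$. Then $1\le J=O(\log2\kappa_*)$ and $\kappa_*\le4^J$. Since $\Lambda$ is nondecreasing, $a_j\ge128\cdot4^{j-J}$ for $j\le J$. Both choices in (4) satisfy $k_j\le n_j$ and $k_j\le2k_{j-1}$.

**Leaks.** Call the decrease of $\sum_i\rho_i$ in a leak its *size*. Initially $\rho_i\in[1/\kappa_*,1]$. By Lemma 4 and induction,
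$$\sum_i\rho_i+(\text{total size of leaks in the current phase})\le R.\tag{7}$$
By (5), a stall with $\Delta(x)\ge\Gamma/2$ has a leak of size at least $k_ja_j\Delta(x)/\Gamma$. Hence every stall in phase $j$ satisfies
$$\Delta(x)\le\Gamma\max\{1/2,\ R/(k_ja_j)\}.\tag{8}$$

**Phase $J$ never ends.** Since $a_{J-1}\ge32$, (8) shows that phase $J$ starts with a target larger than the gap. Its first epoch therefore stalls.

Suppose a stall with target $\Gamma$ is followed by $u\ge1$ successes in this phase. Its gap was then at least $u\Gamma/2$, so its leak had size at least $64k_Ju$. Summing and using (7) gives $64k_JU\le R$ throughout the phase.

**The range of targets.** Fix a finite initial part of the run in which every epoch starts with gap above $\varepsilon\Delta_0$. The last epoch may be unfinished. Let $F$ be the number of cuts, $N_j$ the number of epochs in phase $j$, and $R_j$ the last value of $R$ in that phase, before halving. The updates of $R$ give
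$$R_{j-1}\le2R_j,\qquad\sum_jR_j\le2(d+F).$$

We claim that every target in phase $j$ lies in $[\varepsilon\Delta_0/Z_j,\ Z_j\Delta_0]$, where
$$Z_j=8\cdot4^{J-j}(1+R_j/k_j).$$
By (3), the very first target lies in $[2\Delta_0/\kappa_*,2\kappa_*\Delta_0]$.

For the upper bound, a target that follows a success is at most $2\Delta_0$. A phase can end only at a stall directly after a success, because $U$ changes only at successes and $R$ is nondecreasing within the phase. So phase $j\ge1$ starts with a target at most $2\Delta_0(1+R_{j-1}/k_{j-1})\le Z_j\Delta_0$. Every other update halves the target.

For the lower bound, targets only increase before the first stall. Afterwards, each target is at least half the target of the latest stall. That stall is in phase $j$ or $j-1$ and has gap above $\varepsilon\Delta_0$, so (8) proves the claim.

**Counting epochs.** Put $\lambda_j=\log_2(Z_j^2/\varepsilon)$, and consider all epochs of phase $j$ except the last. By the claim, their stalls outnumber their successes by at most $\lambda_j$. By the phase test, at most $R_j/(64k_j)$ successes precede the last of these stalls. The remaining successes are consecutive, so there are at most $\lambda_j$ of them. Thus
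$$N_j\le1+\frac{R_j}{32k_j}+3\lambda_j\le\frac{3R_j}{64k_j}+O\big(\log(1/\varepsilon)+J-j\big),$$
where we used $6\log_2(1+y)\le y/64+O(1)$. Since $k_j/k_J\le2^{j-J}(1+J-j)^2$,
$$\sum_jk_jN_j\le\tfrac3{32}(d+F)+O(k_J\log(1/\varepsilon)).\tag{9}$$

**Counting cuts.** Initially $\Psi\le d(1+\log\kappa_*)$. A leak increases $\Psi$ by at most $\sum_it_i/\Lambda\le k$, and halving $m$ increases it by at most $d$. Each epoch has at most $2k$ shallow cuts. Lemma 4 and $\Psi\ge0$ therefore give
$$F\le d(1+\log\kappa_*+J)+5\sum_jk_jN_j.$$
Together with (9), this bounds both $F$ and $\sum_jk_jN_j$ by $O(d\log2\kappa_*+k_J\log(1/\varepsilon))$.

The number of queries is $O(d+F+\sum_jn_jN_j)$, and $n_j/k_j\le n_J/k_J$. This gives the stated bound for every such initial part of the run, which proves the proposition. ∎

## B The linear-time epoch: proof of Proposition 7

Define
$$\Phi(G)=E\sum_i\big(e^{G_i^2/(Em_i)}-1\big).$$
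Then $z=\bar x-\nabla\Phi(G)$ and $\nabla^2\Phi(G)=2\operatorname{Diag}(h)$.

**A local bound.** If $\|v\|_h^2\le E/16$, then
$$\Phi(G+v)\le\Phi(G)+\langle\nabla\Phi(G),v\rangle+4\|v\|_h^2.\tag{10}$$
Indeed, $\eta_i=|v_i|/\sqrt{Em_i}$ satisfies $\eta_i^2(1+2t_i)\le1/16$. On the segment from $G$ to $G+v$, $t_i$ grows by at most $2\sqrt{t_i}\,\eta_i+\eta_i^2<1/2$. So $h_i$ grows by a factor at most $2\sqrt e<4$, which gives (10).

**The slack.** Let $c$ be the sum of $\beta\,(f(y)+\langle g,\bar x-y\rangle)$ over accepted steps. Put $S=c-Af(x)-\Phi(G)$, which is initially zero. Convexity gives $c\le Af(\bar x)$. Until the epoch succeeds, we therefore have
$$S+\Phi(G)\le n^2\Gamma=kE.\tag{11}$$

**Accepted steps.** Put $l=f(y)+\langle g,z-y\rangle$. Convexity and the acceptance test give
$$Af(x)+\alpha l\ge(A+\alpha)f(y)\ge(A+\alpha)f(x^+)+8\alpha^2\|g\|_h^2.$$
Multiply by $\beta/\alpha$ and add $(1-\beta/\alpha)Af(x)$. For the new iterate $x'$, this yields
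$$Af(x)+\beta l\ge(A+\beta)f(x')+8\alpha\beta\|g\|_h^2.$$
By (10), $c-\Phi(G)$ changes by at least $\beta l-4\beta^2\|g\|_h^2$. Hence $S$ increases by at least $4\beta^2\|g\|_h^2$.

**Cuts.** Every cut decreases $\Phi(G)$ or leaves it unchanged, so $S$ never decreases. A failed test gives
$$f(x^+)-f(y)-\langle g,x^+-y\rangle>32\|x^+-y\|_{1/h}^2.$$
Lemma 4 then gives $\langle q,h\rangle>32$.

For a shallow cut, put $p=q/m$, so that $\sum_ip_i<7$. Since $(1+2t)e^t\le1+3te^t$, we get $\sum_ip_it_ie^{t_i}>8$. The increase in $S$ is
$$E\sum_ie^{t_i}\big(1-e^{-t_ip_i/(1+p_i)}\big)\ge\frac E2\sum_ie^{t_i}\min\{1,t_ip_i/8\}\ge\frac E2.$$

**Cost.** By (11), there are at most $2k$ shallow cuts. A step with $\beta=\sqrt E/(4\|g\|_h)$ adds at least $E/4$ to $S$, so there are at most $4k+1$ such steps. A step with $\beta=\alpha$ increases $\sqrt A$ by at least $1/64$, so there are at most $64n$ such steps. At most one step has $\beta=n^2-A$. Each iteration uses two queries.

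**Outcome.** At a stall, $A=n^2$ and $\sum_i(e^{t_i}-1)\le k$ by (11). Thus $\sum_it_i\le k$ and $t_i\le\log(1+k)\le\Lambda$.

Since $S\ge0$, we have $n^2f(x)\le c$. Convexity gives $c+\langle G,x_*-\bar x\rangle\le n^2f(x_*)$. By (3),
$$n^2\Delta(x)\le\|G\|_{1/w}\sqrt{2\kappa_*\Delta(\bar x)}.$$
If $\Delta(x)\ge\Gamma/2$, then $\Delta(\bar x)\le3\Delta(x)$, and so
$$\|G\|_{1/w}^2\ge n^4\Delta(x)/(6\kappa_*).\tag{12}$$
This is (5), because $\sum_it_i\rho_i=\|G\|_{1/w}^2/E$. ∎

## C Averaged projections: proof of Proposition 8

Write $\tilde b=\sqrt{Em}\,b$. Since $|b_i|\le2|b_i|+\tau_ib_i\le3|b_i|$, the minimum in (6) is attained when $K$ is nonempty, and
$$\|\tilde b(\xi)\|_1\le V(\xi)\le2V(0).$$
Moreover, $V(\xi)$ cannot decrease when $K$ shrinks or $m$ grows.

**Movement of the center.** Consider an iteration that does not stall, and use primes for quantities after step 2. The vector $m$ is unchanged in that step, and $0\le V\le V'\le2n^2\Gamma$. Put $\delta=\mathbb E[V'-V]$. We claim that
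$$\delta\le n\Gamma\quad\Longrightarrow\quad\|z'-z\|_m\le2\sqrt{n\Gamma}.\tag{13}$$

The pair $(a',b')$ is feasible for the old problem. Strong convexity in $a$ gives $V'-V\ge\|a'-a\|_m^2$. Hence $\|\mathbb Ea'-\mathbb Ea\|_m\le\sqrt\delta$.

As a function of $\tau$, the value (6) is concave and Lipschitz, with supergradient $\tilde b$. So $B\,\partial_iV(\xi)=\tilde b_i\mathbf 1\{|\xi_i|<B\}$ almost everywhere. Gaussian integration by parts gives
$$\mathbb E\tilde b=B\,\mathbb E[\xi V]+r,\qquad r_i=\mathbb E\big[\tilde b_i\mathbf 1\{|\xi_i|\ge B\}\big].$$
We have $\|r\|_1\le2n^2\Gamma$. Since $\Pr(|\xi_i|\ge B)\le n^{-2}$, we also have $\|r\|_\infty\le2\Gamma$. Therefore $\|r\|_2\le2n\Gamma$, and the same holds for $r'$.

For any unit vector $v$,
$$\mathbb E[\langle v,\xi\rangle(V'-V)]\le B\delta+2n^2\Gamma\,\mathbb E(\langle v,\xi\rangle-B)_+\le B\delta+\Gamma/2,$$
because the last expectation is at most $e^{-B^2/2}=1/(4n^2)$. Using $B\le2n$, $B^2\ge5/2$ and $\delta\le n\Gamma$, we obtain
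$$\|\mathbb E\tilde b'-\mathbb E\tilde b\|_2\le B^2\delta+5n\Gamma\le3B^2n\Gamma.$$
By (4), $\sqrt E=3B^2\sqrt{n\Gamma}$. So $\|\mathbb Eb'-\mathbb Eb\|_m\le\sqrt{n\Gamma}$, which proves (13).

**Cost.** Every cut is deep, by Lemma 4 with $h=1/m$. By monotonicity of $V$, at most $2n$ non-stalling iterations have $\delta>n\Gamma$. In any other non-stalling iteration without a cut, $z'$ lies in the new half-space, so convexity and (13) give
$$f(x^+)\le(1-\theta)f(x)+\theta\big(f(x)-\Gamma/2\big)+28\theta^2n\Gamma=f(x)-\frac\Gamma{448n}.$$
There are at most $448n$ such iterations. Each iteration uses at most two queries.

**Outcome.** The set $\mathcal C$ contains the ball $\|a\|_m^2\le n^2\Gamma$ and the points $\pm n^2\Gamma\,\mathbf e_i/(2\sqrt{Em_i})$. Hence $\|G\|_{1/m}^2\le n^2\Gamma$ and $|G_i|\le2\sqrt{Em_i}$. Equivalently, $\sum_it_i\le k$ and $t_i\le4$.

Suppose $\Delta(x)\ge\Gamma/2$ at the stall. Put
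$$\lambda=\frac{f(\bar x)-f(x)+\Gamma/2}{\Delta(\bar x)}\le\min\Big\{1,\frac{3\Gamma}{2\Delta(\bar x)}\Big\}.$$
By convexity, $\bar x+\lambda(x_*-\bar x)$ has value at most $f(x)-\Gamma/2$. It lies in $K$, since $f(x)$ never increased during the epoch. Thus $\langle G,x_*-\bar x\rangle\ge\frac23n^2\Delta(\bar x)$. By (3), $\|G\|_{1/w}^2\ge2n^4\Delta(\bar x)/(9\kappa_*)$. This implies (12), and hence (5). ∎

## D Random probes

**Proof of Lemma 9.** Fix $i$. Let $\bar s^j$ be $s^j$ with entry $i$ set to zero, and put
$$X^j=\tfrac12\big(\partial_if(x_0+\bar s^j)-\partial_if(x_0-\bar s^j)\big).$$
The bounds on secant slopes give $y_i^j=X^j+\beta^js_i^j$ with $\beta^j\in[w_i/\kappa_*,w_i]$. So $\hat m_i$ is a weighted average of the $\beta^j$ plus
$$Z=\sum_js_i^jX^j\Big/\sum_j(s_i^j)^2.$$

The $X^j$ are independent, symmetric, and independent of all the $s_i^j$. By (2), $X^j$ is a $\sqrt{w_i/\min_l\rho_l}$-Lipschitz function of a standard Gaussian vector. The Gaussian Poincaré inequality bounds the variance of such a function by its squared Lipschitz constant. Since $\mathbb E[1/\chi^2_{8B+2}]=1/(8B)$,
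$$\mathbb EZ^2\le\frac{w_i}{\min_l\rho_l}\cdot\frac{m_i}{8B}\le\frac{w_i^2S}{8B}.$$
Symmetry of $Z$ gives $\Pr(\hat m_i\ge w_i/\kappa_*)\ge1/2$. Chebyshev's inequality gives $\Pr(\hat m_i>w_i(1+\sqrt{S/B}))\le1/8$.

By Hoeffding's inequality, the $(r/4)$-th largest estimate violates one of these two bounds with probability at most $e^{-r/8}+e^{-r/32}$. A union bound over $i$ completes the proof. ∎

**Proof of Theorem 2.** For $K=2,4,8,\dots$, do the following and keep the best point seen. Start with $m=\mathbf 1$ and $r=32\lceil\log(4dK/\delta)\rceil$. Run $K$ rounds with $B=1$, then one round for each $B=2,4,\dots,K$. Finally, run $\lceil\sqrt5K\log(2/\varepsilon)\rceil$ steps of Nesterov's method from $x_0$ in the norm $\|\cdot\|_m$, with smoothness parameter $K$ and strong convexity parameter $1/(5K)$. This stage costs $O(K\log\frac{dK}{\varepsilon\delta})$ queries.

By (1), $\mu\le w_i\le\kappa_*L$, so the initial ratio $S_0$ is at most $(L/\mu)^2$. Consider the first stage with $K\ge\kappa_*$ and $2^K\ge\log_2S_0$. It has $K=O(K_*)$. With probability at least $1-\delta$, Lemma 9 applies in all of its rounds.

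A round with $B=1$ gives a new ratio at most $2K\sqrt S$. It thus reduces $S/(4K^2)$ to at most its square root, and after $K$ rounds $S\le8K^2$. Inductively, the round with parameter $B\in\{2,4,\dots,K\}$ starts with $S\le16K^2/B$ and ends with
$$S\le K(1+4K/B)\le8K^2/B.$$
The last round gives $1/K\le\rho_i\le5$, so the parameters given to Nesterov's method are valid. After $T$ steps, its gap is at most $2(1-1/(\sqrt5K))^T\Delta_0$ (Nesterov, 2004, §2.2). Summing the stage costs proves the theorem. ∎

## E Lower bounds

By translation, we take $x_0=0$.

### E.1 Deterministic methods: proof of Theorem 3(a)

We build $f(x)=\frac12x^\top Hx-\langle\mathbf 1,x\rangle$ with $H=\sum_{t=1}^d\omega_ta_ta_t^\top$. Fix $\eta\in(0,1)$ with $(1+\eta)^2/(1-\eta)^2\le\kappa$. We maintain a $t$-dimensional subspace $V_t$ containing the first $t$ queries, on which coordinates $i_1,\dots,i_t$ are linearly independent.

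At step $t$, extend $V_{t-1}$ to a subspace $V_t$ containing query $t$, if there is one. Take a nonzero vector in $V_t$ that vanishes at $i_1,\dots,i_{t-1}$, and let $i_t$ be one of its nonzero coordinates. Let $a_t$ be the unique vector in $\mathbf e_{i_t}+\operatorname{span}(\mathbf e_{i_1},\dots,\mathbf e_{i_{t-1}})$ orthogonal to $V_{t-1}$. Choose $\omega_t>0$ so small that
$$\sum_{s<t}\omega_t(a_t)_{i_s}^2/\omega_s\le\eta^2/d.$$
Answer the query using the first $t$ terms of $H$. Later terms do not affect this answer, because their vectors are orthogonal to $V_t$.

Let $W$ be diagonal with $W_{i_ti_t}=\omega_t$. Then $W^{-1/2}HW^{-1/2}=(I+Z)(I+Z)^\top$ with $\|Z\|_F\le\eta$. Hence $\kappa_*\le\kappa$.

The output $\hat x$ is fixed before $\omega_d$ is chosen. The vectors $a_1,\dots,a_{d-1}$ vanish at $i_d$, so $\mathbf 1$ is outside their span. Thus $\min f\to-\infty$ as $\omega_d\to0$, while $f(0)=0$ and $f(\hat x)\ge-\langle\mathbf 1,\hat x\rangle$. For small $\omega_d$, the output is not $\varepsilon$-accurate. ∎

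### E.2 Randomized methods: proof of Theorem 3(b)

Let $N\ge2$ be an integer, fixed at the end, and let $\varepsilon$ be below a small absolute constant. Set
$$J=N\big\lfloor\tfrac1{12}\log\tfrac1\varepsilon\big\rfloor\ge2N,\qquad T=J(N+1),\qquad\zeta=\frac\varepsilon{TN^5},\qquad D=\Big\lceil\frac{1440NT^2}{\zeta^4}\Big\rceil.$$

**Blocks and groups.** Take $J$ disjoint blocks of $2ND$ coordinates. Independently and uniformly, split each block into $N$ ordered *decoy groups* of size $D$ and one *useful group* of size $ND$. Give each coordinate an independent uniform sign $\varsigma_i$. Let $W$ be diagonal, with entries $N^2$ on decoys and $1$ elsewhere. For a set $\mathcal A$ of coordinates, define
$$\operatorname{av}_{\mathcal A}(x)=\frac{\sqrt{ND}}{|\mathcal A|}\sum_{i\in\mathcal A}\varsigma_ix_i.$$

Within one block, let $\xi_t$ be this average over decoy group $t$, with $\xi_0=0$. Let $r_t$ be the average over the block without its first $t$ decoy groups. Put
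$$M_t=2-t/N,\qquad u_t=\xi_t-\xi_{t-1},\qquad v_t=r_t-\xi_t.$$
From $M_{t-1}r_{t-1}=M_tr_t+\xi_t/N$, we get
$$u_t=v_{t-1}-\frac{M_t}{M_{t-1}}v_t,\qquad2v_0=v_N+\sum_{t=1}^NM_{t-1}u_t.\tag{14}$$

Define three linear forms for each $t\le N$, and three more that link the block to the next one:
$$\nu_t=\frac{M_tv_t}{\sqrt N},\qquad\ell_t=\sqrt Nu_t-\nu_t,\qquad e_t=v_t,$$
$$\nu_{N+1}=\sqrt{1-N^{-2}}\,v_N,\qquad\ell_{N+1}=v_N-2v_0^{\rm next},\qquad e_{N+1}=v_0^{\rm next}.$$
In the last block, take $\ell_{N+1}=e_{N+1}=0$. Number all the triples $(\ell_s,\nu_s,e_s)$ by $s=1,\dots,T$, block after block. Let $e_0$ be $v_0$ of the first block. By (14),
$$|\ell_s|,\ |\nu_s|\le3\sqrt N\max\{|e_{s-1}|,|e_s|\}.\tag{15}$$

**Quadratic estimates.** We claim that, for $0\le p\le T$,
$$P_p(x):=\|x\|^2+\sum_{s\le p}(\ell_s^2-\nu_s^2)\ge\frac{x^\top Wx}{4N^2},\qquad\sum_{s\le T}(\ell_s^2+\nu_s^2)=O(x^\top Wx).\tag{16}$$

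Let $x_\perp$ be the component of $x$ orthogonal to all signed group indicators. It contributes $\|x_\perp\|^2$ to $P_p$ and at most $N^2\|x_\perp\|^2$ to $x^\top Wx$. The rest of $x^\top Wx$ is the sum over blocks of $Y=r_N^2+N\sum_t\xi_t^2$. The rest of $\|x\|^2$ is the sum over blocks of $Q_0$, where
$$Q_t=(r_N-\xi_t)^2+\frac1N\sum_{t'>t}(\xi_{t'}-\xi_t)^2.$$

Expanding gives $Q_{t-1}=Q_t+2M_tu_tv_t+M_{t-1}u_t^2$. Hence, within a block,
$$\ell_t^2-\nu_t^2=Q_t-Q_{t-1}+(N+M_{t-1})u_t^2\qquad(t\le N).\tag{17}$$
The link adds a square and reduces $Q_N=v_N^2$ to $Q_N/N^2$. So each block contributes to $P_p$, for some $t$, at least
$$N\sum_{t'\le t}u_{t'}^2+\frac{(r_N-\xi_t)^2}{N^2}+\frac1N\sum_{t'>t}(\xi_{t'}-\xi_t)^2.$$
By Cauchy–Schwarz, the first term is at least $\max_{t'\le t}\xi_{t'}^2$. The whole expression is therefore at least $Y/(4N^2)$, which proves the first claim. The second follows from $N\sum_tu_t^2\le4Y$ and $v_t^2\le4Y$.

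**The function.** Fix two $C^2$ functions on $\mathbb R$:

- $\phi$ is even, vanishes on $[-1,1]$, has $0\le\phi''\le2$, and has $\phi''=2$ outside $[-2,2]$.
- $\chi$ vanishes on $(-\infty,1]$, has $0\le\chi''\le1$, and has $\chi'=1$ on $[3,\infty)$.

Note that $(|v|-2)_+^2\le\phi(v)\le v^2$. For $\sigma>0$, let $\pi(v,\sigma)=\sigma^2\phi(v/\sigma)$ and
$$q_s=\ell_s^2+\zeta^2\sum_{s'\ge s}\pi(\nu_{s'},\sigma),\qquad\Theta^+(x,\sigma)=\sum_s\sigma^2\chi(q_s/\sigma^2),\qquad\Theta^-(x,\sigma)=\sum_s\pi(\nu_s,\sigma).$$
With $\langle x\rangle=\sqrt{1+\|x\|^2}$, define
$$f(x)=\|x\|^2-\tfrac4Ne_0(x)+\Theta^+(x,\zeta^2\langle x\rangle)-\Theta^-(x,4\zeta\langle x\rangle).$$
All realizations of $f$ are signed permutations of one function.

**Conditioning with frozen thresholds.** First compute the Hessian with the two values of $\sigma$ held fixed. Let $p$ be the last index with $|\nu_p|>4\zeta\langle x\rangle$, or $0$ if there is none.

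Terms $s>p$ of $\Theta^-$ have zero Hessian, and terms $s\le p$ have Hessian at most $2\nu_s\nu_s^\top$. Every term of $\Theta^+$ is convex. For $s\le p$, we have $q_s/\sigma^2\ge\zeta^2(4/\zeta-2)^2>3$ in $\Theta^+$, so term $s$ has Hessian at least $2\ell_s\ell_s^\top$. The frozen Hessian of $f$ is therefore at least $\nabla^2P_p\succeq W/(2N^2)$.

For the upper bound, put $H_s=\ell_s\ell_s^\top+\zeta^2\sum_{s'}\nu_{s'}\nu_{s'}^\top$. Since $q_s\ge0$ and $\nabla_x^2q_s\preceq2H_s$, we have $\nabla_xq_s\nabla_xq_s^\top\preceq4q_sH_s$. Term $s$ of $\Theta^+$ thus has Hessian at most $14H_s$. By (16) and $\zeta^2T\le1$, the frozen Hessian is at most $O(1)W$.

**The effect of moving thresholds.** We bound the joint derivatives in $(x,\sigma)$. The second derivatives of $\pi$ are continuous functions of $v/\sigma$, constant on each side of $[-2,2]$, and so are bounded. Also $|\partial_\sigma\pi|=O(\sigma+\pi/\sigma)$. The forms $\ell_s,\nu_s$ have Euclidean norm $O(N)$ by (16). Hence $q_s$ has joint Hessian $O(N^2)$.

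Where $q_s\le3\sigma^2$, its joint gradient is $O(N\sigma)$. Elsewhere, $\sigma^2\chi(q_s/\sigma^2)$ equals $q_s$ minus a constant times $\sigma^2$. The chain rule now bounds the joint Hessians of $\Theta^\pm$ by $O(TN^2)$. As $\Theta^\pm$ are homogeneous of degree two, their gradients are $O(TN^2)\|(x,\sigma)\|$.

Both thresholds have gradient $O(\zeta)$ and Hessian $O(\zeta/\langle x\rangle)$. The true Hessian therefore differs from the frozen one by $O(\zeta TN^2)=O(\varepsilon/N^3)$. For small $\varepsilon$,
$$W/(4N^2)\preceq\nabla^2f\preceq O(1)W.$$
So $\kappa_*\le C_0N^2$ and $L/\mu\le C_0N^4$ for an absolute constant $C_0\ge1$.

**Each query reveals one piece.** Let $\mathcal I_0$ consist of the signs of the first block. Obtain $\mathcal I_s$ from $\mathcal I_{s-1}$ by revealing the decoy group with index $s$ or, at a link, the signs of the next block. Then $\mathcal I_s$ determines $\ell_s$, $\nu_s$ and $e_s$.

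If $x$ is determined by $\mathcal I_{s-1}$, then
$$\mathbb E[e_s(x)^2\mid\mathcal I_{s-1}]\le4\|x\|^2/D.\tag{18}$$
At a link, this follows from independence of the signs. At a decoy group, $\xi_t-r_{t-1}$ is $\sqrt{ND}$ times the error of a sample mean. The sample has size $D$ and is drawn without replacement from at least $ND$ values. So $\mathbb E(\xi_t-r_{t-1})^2\le\|x\|^2/D$, and (18) follows from $|v_t|\le2|\xi_t-r_{t-1}|$.

Call $x$ *$p$-blind* if $|e_s(x)|\le\zeta^2\langle x\rangle/(6\sqrt N)$ for all $s\ge p$. Let $f_p$ be $f$ with $\ell_s$ and $\nu_s$ replaced by zero for $s>p$. This function is determined by $\mathcal I_p$. By (15), $f=f_p$ in a neighborhood of any $p$-blind point.

Fix the method's random seed. Suppose it makes fewer than $Q=(J-N)(N+1)$ queries, and pad the run so that its output $\hat x$ is query $Q$. Simulate it by answering query $p$ with $f_p$. Simulated query $p$ is then determined by $\mathcal I_{p-1}$.

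By (18), Chebyshev's inequality and a union bound, query $p$ is $p$-blind for every $p$, except with probability at most $144NT^2/(D\zeta^4)\le1/10$. On this event, induction shows that the simulated and real runs agree. Write $a_j$ for $v_N$ in block $j$. Then
$$|a_j(\hat x)|\le\zeta^2\langle\hat x\rangle\quad\text{for all }j>J-N.\tag{19}$$

**A point satisfying (19) is inaccurate.** Compare $f$ with the quadratic $F=P_T-\frac4Ne_0$. We have $|\chi(q)-q|\le3$ for $q\ge0$, and $|\phi(v)-v^2|\le4|v|$. These give $|f-F|=O(\zeta TN^2)\langle x\rangle^2$.

Both functions vanish at $0$, have gradient $O(1/N)$ there, and are $\Omega(N^{-2})$-strongly convex. Their nonpositive sublevel sets therefore lie in a ball of radius $O(N)$. On this ball, $|f-F|=O(\varepsilon/N)$. We may assume that $\hat x$ lies in the ball, since otherwise $f(\hat x)>f(0)$.

The $a_j$, the increments $u_t$ of each block, and $x_\perp$ are independent linear coordinates. Use (14) and (17) to minimize $F$ over the increments and $x_\perp$. The result is
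$$\frac1{1+\gamma}\sum_{j<J}(a_j-a_{j+1})^2+\frac1{N^2}\sum_ja_j^2-\frac2Na_1-\frac\gamma{N^2},\qquad\gamma=\sum_{t=1}^N\frac{M_{t-1}^2}{N+M_{t-1}}\le4.$$
Its stationarity equations give
$$a_j^*\propto\cosh\big(\omega(J-j+\tfrac12)\big),\qquad2\cosh\omega-2=\frac{1+\gamma}{N^2},\qquad\sum_ja_j^*=N.$$

Here $1/(2N)\le\omega\le3/N$, and $e^{-\omega(j-1)}\le a_j^*/a_1^*\le2e^{-\omega(j-1)}$. It follows that $a_1^*=\Theta(1)$ and $a_j^*=\Omega(e^{-3J/N})=\Omega(\varepsilon^{1/4})$ for every $j$. Also $\min F=-a_1^*/N-\gamma/N^2$, so $\Delta_0=O(1/N)$. By (19),
$$F(\hat x)-\min F\ge\frac1{N^2}\sum_{j>J-N}\big(a_j(\hat x)-a_j^*\big)^2=\Omega(\sqrt\varepsilon/N).$$
Thus $\Delta(\hat x)\ge\Omega(\sqrt\varepsilon/N)-O(\varepsilon/N)>\varepsilon\Delta_0$ for small $\varepsilon$.

**Choice of parameters.** Take $N=\lfloor\sqrt{\kappa/C_0}\rfloor$. Then $\kappa_*\le\kappa$, $L/\mu\le\kappa^2$ and $Q=\Omega(\kappa\log(1/\varepsilon))$. The construction needs $2NDJ\le(\kappa/\varepsilon)^C$ coordinates, and any further coordinates are part of $x_\perp$. For every seed, the method fails with probability at least $9/10$ over $f$. By averaging, some fixed $f$ makes it fail with probability at least $9/10$. ∎
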